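\documentclass[aps,pra,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Ai}{{\rm Ai}}

\begin{document}

\title{Suitable bases, peaks and trapping for Wigner walks of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The shape of a quantum walk is controlled by its initial coin state, and a good basis makes this control explicit. For walks driven by $(2j+1)$-dimensional Wigner rotation matrices, Bezd\v ekov\'a, \v Stefa\v n\'ak and Jex found such bases up to dimension five and conjectured their general form. We treat all dimensions. First, we construct a basis in which the limit density has a closed form, and we deduce the conjecture. Each ballistic peak is governed by a single amplitude in this basis. This gives the height and profile of the peaks at large finite times, all patterns of peaks that can occur, and all states with only one peak. Next, we evaluate the trapping probability for every integer $j$. Its tails are an exponential multiplied by a polynomial, and we determine all possible degrees. Beyond dimension five no trapped state is free of polynomial corrections on both sides. Finally, we prove a limit theorem with an error bound that is uniform in $j$ and in the initial state. It shows that the collapse to zero velocity, which was suggested earlier for large $j$, does not take place for the states in question.
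\end{abstract}

\maketitle

\section{Introduction}

Quantum walks \cite{adz,meyer} replace the stochastic hopping of a random walker by a unitary evolution. They are building blocks of search algorithms \cite{skw} and a model of universal computation \cite{childs}, and they have been implemented with atoms \cite{karski} and photons \cite{schreiber}.

A homogeneous walk spreads ballistically. Its rescaled position converges to the distribution of the group velocity \cite{gjs}, and the peaks of this distribution are caustics of the dispersion relation \cite{ahlbrecht}. For two-state coins the limit density \cite{konno} and the Airy profile of the two peaks \cite{carteret,sunada} are known. Larger coins produce more peaks, and they can trap the particle near its starting point. The best studied example is the three-state Grover walk \cite{inui,falkner,sbj}.

Wigner walks, introduced by Miyazaki, Katori and Konno \cite{mkk}, form a family with a coin of any dimension $2j+1$. Their limit density is a sum of rescaled Konno densities with polynomial weights, which were listed in \cite{mkk} for $j\le 3/2$. Sato, Kobayashi, Katori and Konno \cite{sato} expressed the weights for general $j$ as multiple sums in the standard basis. They evaluated these sums numerically and suggested that the walker loses its velocity as $j\to\infty$. Bezd\v ekov\'a, \v Stefa\v n\'ak and Jex \cite{bsj} then showed, separately for each $j\le 2$, that the weights simplify in a suitable basis. They found states with a single peak, computed the trapping probability for $j=1,2$, and conjectured a recipe for the suitable basis in higher dimensions. We are not aware of later work that settles this conjecture or evaluates the trapping probability for $j>2$.

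In this paper we solve these problems for all $j$. The conjecture follows from a closed formula for the weights. The same formula provides a basis in which every ballistic peak depends on one amplitude only, so that we can classify all patterns of peaks. We also obtain the trapping probability in closed form and classify its tails. Two further results go beyond the limit density at fixed $j$. One gives the profile of every ballistic peak at large finite times. The other describes the joint limit of large $j$ and large time and disproves the suggestion of \cite{sato}.

We rely on two earlier ideas. The diagonalization of the walk by a rotation, and the fact that the rotation axis stays in a plane, are due to \cite{mkk}. Splitting the coin into two halves is the symmetric time frame used for topological phases of quantum walks \cite{asboth}.

Section~\ref{sec:model} introduces and diagonalizes the model. Section~\ref{sec:all} treats the limit density, the conjecture and the ballistic peaks. Section~\ref{sec:odd} is devoted to trapping, and Section~\ref{sec:large} to large coins. We conclude in Section~\ref{sec:concl}. The longer derivations are collected in the Appendices.

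\section{Wigner walks in the Fourier picture}
\label{sec:model}

The particle moves on $\mathbb{Z}$. Its coin is a spin $j\ge 1/2$ with angular momentum operators $J_x,J_y,J_z$ and standard basis $J_z|m\rangle=m|m\rangle$, $m=-j,\dots,j$. One step is given by
\be
U=\Big(\sum_{x,m}|x+2m\rangle\langle x|\otimes|m\rangle\langle m|\Big)(I\otimes R),\qquad R=e^{-i\beta J_y}.
\ee
We exclude the trivial coins by taking $0<\beta<\pi$, and we write
$$
\rho=\cos\frac{\beta}{2},\qquad \sigma=\sin\frac{\beta}{2},\qquad d_{mn}(\theta)=\langle m|e^{-i\theta J_y}|n\rangle .
$$
Standard identities for the real matrix $d_{mn}$ are taken from \cite{vmk}. The walk starts at the origin with a normalized coin state $|\psi_C\rangle$. The probability $p(x,t)$ of position $x$ after $t$ steps vanishes unless $x\equiv 2jt \pmod 2$. The explicit formulas of \cite{mkk,sato,bsj} correspond to the opposite orientation of the line, so all comparisons with them include the reflection $x\to-x$.

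With $\tilde\psi(k)=\sum_x e^{-ikx}\psi(x)$ the step becomes $\tilde U(k)=e^{-2ikJ_z}R$. A general Wigner coin $e^{-i\alpha J_z}Re^{-i\gamma J_z}$ gives $e^{i\gamma J_z}\tilde U(k+\frac{\alpha+\gamma}{2})e^{-i\gamma J_z}$. A shift of $k$ does not change $p(x,t)$. Our results therefore cover all Euler angles once $|\psi_C\rangle$ is replaced by $e^{-i\gamma J_z}|\psi_C\rangle$.

It was shown in \cite{mkk} that the limit distribution of $v=x/t$ has the form
\be
\label{nu}
\nu(v)=\Delta\,\delta(v)+\sum_{0<m\le j}\frac{1}{2m}\,\mu\Big(\frac{v}{2m}\Big){\cal M}^{(j,m)}\Big(\frac{v}{2m}\Big),
\qquad
\mu(u)=\frac{\sigma}{\pi(1-u^2)\sqrt{\rho^2-u^2}},
\ee
where $\mu(u)=0$ for $|u|\ge\rho$, and $\Delta=0$ for half-integer $j$. We call the $m$-th term of the sum the $m$-th sub-walk.

Let us split the coin as $R=G^2$ with $G=e^{-i\beta J_y/2}$. Applying $G$ at every site does not affect $p(x,t)$. We may thus work with the evolution operator and the initial state
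$$
W(k)=G\,\tilde U(k)\,G^{-1}=G\,e^{-2ikJ_z}G,\qquad |\phi\rangle=G|\psi_C\rangle .
$$
For $j=1/2$ we have $GJ_zG=J_z$, and hence
$$
W(k)=\rho\cos k-2i\,(J_z\sin k+J_y\,\sigma\cos k).
$$
Define the angles $\omega(k)\in(0,\pi)$ and $\theta(k)$ by
\be
\label{angles}
\cos\omega=\rho\cos k,\qquad e^{i\theta}\sin\omega=\sin k+i\sigma\cos k .
\ee
Since $e^{i\theta J_x}J_ze^{-i\theta J_x}=\mathbf n\cdot\mathbf J$ with $\mathbf n=(0,\sin\theta,\cos\theta)$, we obtain
\be
\label{diag}
W(k)=e^{i\theta J_x}\,e^{-2i\omega J_z}\,e^{-i\theta J_x}.
\ee
This is an identity in the group SU(2), so it holds for every $j$. From (\ref{angles}) we also get
\be
\label{deriv}
\omega'=\rho\cos\theta,\qquad
\theta'=-\frac{\sigma}{\sin^2\omega}=-\frac{1-\rho^2\cos^2\theta}{\sigma}.
\ee

The band $m$ has the eigenvalue $e^{-2im\omega}$ and the eigenvector $e^{i\theta J_x}|m\rangle$. The overlap of this eigenvector with the initial state is
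\be
\label{Am}
A_m(\theta)=\langle m|e^{-i\theta J_x}|\phi\rangle .
\ee
By the weak limit theorem \cite{gjs,mkk}, $\nu$ is the distribution of the velocity $2m\rho\cos\theta(k)$ under the probability $|A_m(\theta(k))|^2dk/2\pi$. Appendix~\ref{app:large} contains an independent proof. The advantage of the present frame is that, for given $|\phi\rangle$, the functions $A_m(\theta)$ do not contain the coin parameter.

\section{Models of arbitrary dimension}
\label{sec:all}

\subsection{Limit density}

Equation (\ref{Am}) suggests the orthonormal basis
\be
\label{xi}
|\xi_m\rangle=G^{-1}|m\rangle=\sum_n d_{mn}(\beta/2)|n\rangle ,
\ee
which we call the peak basis. We expand the initial state as
$$
|\psi_C\rangle=\sum_m a_m|\xi_m\rangle,\qquad a_m=\langle m|\phi\rangle .
$$
In Appendix~\ref{app:weight} we show that for every $j$ and every $0<m\le j$
\begin{eqnarray}
\label{weight}
{\cal M}^{(j,m)}(\rho\cos\theta)&=&|A_m(\theta)|^2+|A_m(-\theta)|^2\nonumber\\
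&=&2\Big|\sum_l(-1)^l d_{m,m+2l}(\theta)\,a_{m+2l}\Big|^2
+2\Big|\sum_l(-1)^l d_{m,m+2l+1}(\theta)\,a_{m+2l+1}\Big|^2 .
\end{eqnarray}
The sums run over all integers $l$ for which the indices lie between $-j$ and $j$. In particular, ${\cal M}^{(j,m)}(u)$ is a polynomial in $u/\rho$ of degree at most $2j$, with coefficients that depend on the amplitudes $a_n$ but not on $\rho$.

As an example, for $j=1$ and $c=u/\rho$ we find
$$
{\cal M}^{(1,1)}(u)=\tfrac12\big|(1+c)a_1-(1-c)a_{-1}\big|^2+(1-c^2)|a_0|^2 .
$$
The substitution $a_{\pm1}=(h_0\mp h^-)/\sqrt2$, $a_0=h^+$ turns this into the three-state weight of \cite{bsj}.

Formula (\ref{weight}) also tells us when a whole sub-walk is absent. Let $|n\rangle_x$ be the eigenvector of $J_x$ with eigenvalue $n$. Then
$$
A_m(\theta)=\sum_n e^{-in\theta}\,\langle m|n\rangle_x\;{}_x\langle n|\phi\rangle,
\qquad |\langle m|n\rangle_x|=|d_{mn}(\pi/2)| .
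$$
Hence the $m$-th sub-walk vanishes if and only if $|\phi\rangle$ is a combination of those $|n\rangle_x$ for which $d_{mn}(\pi/2)=0$. The fastest sub-walk is always present, because $d_{jn}(\pi/2)\neq0$. For integer $j$ we have $d_{m0}(\pi/2)=0$ whenever $j-m$ is odd, so the state $G^{-1}|0\rangle_x$ removes every second sub-walk. For $j=2$ this is the state without the slower walk found in \cite{bsj}.

\subsection{The conjectured basis}
\label{sec:conj}

The recipe conjectured in \cite{bsj} starts from eigenvectors $R|\psi_n^\pm\rangle=e^{\pm i\varphi_n}|\psi_n^\pm\rangle$, $0<n\le j$, and defines
\be
\label{recipe}
|\chi_n^+\rangle=\frac{e^{-i\varphi_n/2}|\psi_n^+\rangle+e^{i\varphi_n/2}|\psi_n^-\rangle}{\sqrt2},\qquad
|\chi_n^-\rangle=i\,\frac{e^{-i\varphi_n/2}|\psi_n^+\rangle-e^{i\varphi_n/2}|\psi_n^-\rangle}{\sqrt2}.
\ee
For integer $j$ one adds the vector $|\chi_0\rangle$ with $J_y|\chi_0\rangle=0$.

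The conjecture leaves the phases of the eigenvectors open, and we fix them as in all the examples of \cite{bsj}. Let $\Pi|m\rangle=(-1)^{j-m}|m\rangle$, so that $\Pi J_y\Pi=-J_y$. We take $\rho$-independent vectors with
$$
J_y|\psi_n^\pm\rangle=\mp n|\psi_n^\pm\rangle,\qquad
|\psi_n^-\rangle=\epsilon_n\Pi|\psi_n^+\rangle,\qquad \epsilon_n\in\{1,-1\},
$$
and $\varphi_n=n\beta$. Exchanging the labels of the two eigenvectors, or adding $2\pi$ to $\varphi_n$, changes only the signs of the vectors (\ref{recipe}).

Suitability is not formally defined in \cite{bsj}. We take it to mean the following properties, which the bases for $j\le2$ display. Here $h_n^\pm$ and $h_0$ are the amplitudes of $|\psi_C\rangle$ in the conjectured basis.
\begin{enumerate}
\item[(i)] At fixed amplitudes the weights depend on $\rho$ only through $u/\rho$.
\item[(ii)] Their constant terms are ${\cal M}^{(j,m)}(0)=|h_m^+|^2+|h_m^-|^2$. In particular, they all vanish for $|\chi_0\rangle$.
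\item[(iii)] Each basis vector removes the peaks at $v=2m\rho$, $m\neq0$, either for all $m$ with $j-m$ even or for all $m$ with $j-m$ odd.
\item[(iv)] For integer $j$ exactly one vector of each pair $|\chi_n^\pm\rangle$ is not trapped, and these $j$ vectors span all states that are not trapped.
\end{enumerate}

All four properties hold for every $j$. To see this, note that $e^{\mp i\varphi_n/2}|\psi_n^\pm\rangle=G^{-1}|\psi_n^\pm\rangle$. Therefore
\be
\label{Gchi}
G|\chi_n^+\rangle=\frac{1+\epsilon_n\Pi}{\sqrt2}|\psi_n^+\rangle,\qquad
G|\chi_n^-\rangle=i\,\frac{1-\epsilon_n\Pi}{\sqrt2}|\psi_n^+\rangle,\qquad
G|\chi_0\rangle=|\chi_0\rangle .
\ee
The right-hand sides do not depend on $\rho$. The amplitudes $h$ and $a$ are thus related by a constant unitary matrix, and (i) follows from (\ref{weight}).

At $\theta=\pm\pi/2$ we have $\mathbf n\cdot\mathbf J=\pm J_y$. Hence ${\cal M}^{(j,m)}(0)$ is the squared norm of the projection of $|\phi\rangle$ onto the span of $|\psi_m^\pm\rangle$, which is (ii).

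The vectors (\ref{Gchi}) are eigenvectors of $\Pi$, so their amplitudes $a_m$ vanish for one parity of $j-m$. This gives (iii) by Eq.~(\ref{edge}) below. Property (iv) is proved in Section~\ref{sec:trap}.

\subsection{Ballistic peaks}
\label{sec:peaks}

Setting $\theta=0$ and $\theta=\pi$ in (\ref{weight}) yields
\be
\label{edge}
{\cal M}^{(j,m)}(\pm\rho)=2|a_{\pm m}|^2 .
\ee
If this value is zero, the polynomial weight cancels the square-root divergence of $\mu$. The other sub-walks are bounded near $v=\pm2m\rho$. Consequently, for every $m\ne0$, the limit density diverges at $v=2m\rho$ if and only if $a_m\ne0$.

For half-integer $j$ this settles the question of peaks completely. Every non-empty subset of the $2j+1$ peaks occurs, and the empty set does not. The states with exactly one peak are, up to a phase, the $2j+1$ vectors $|\xi_m\rangle$.

The same amplitudes control the actual probability distribution. Fix $j$, $\rho$ and $m\neq0$, and let $L=(m\rho\sigma^2t)^{1/3}$ be the real cube root. In Appendix~\ref{app:airy} we prove that
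\be
\label{airy}
p(x,t)=\frac{4|a_m|^2}{L^2}\,\Ai^2\Big(\frac{x-2m\rho t}{L}\Big)+O\big(|a_m|\,t^{-11/15}+t^{-1}\big)
\ee
uniformly in the window $|x-2m\rho t|\le\rho t/2$, $x\equiv2jt\pmod 2$. For $j=1/2$ the leading term is the one found in \cite{sunada}. The maximum of $p(x,t)$ over this window therefore satisfies
\be
\label{height}
\lim_{t\to\infty}t^{2/3}\max p(x,t)=\frac{4\max\Ai^2}{(|m|\rho\sigma^2)^{2/3}}\;|a_m|^2 .
\ee
If $a_m=0$, the probability is $O(1/t)$ in the whole window. The heights of the peaks thus measure the populations of the basis (\ref{xi}), and any ratios of heights can be prescribed by choosing the $|a_m|$.

\section{Odd-dimensional models}
\label{sec:odd}

In this Section $j$ is an integer. The band $m=0$ is then flat, and the trapping probability $p_\infty(x)=\lim_{t\to\infty}p(x,t)$ can be non-zero at even sites.

\subsection{Trapping probability}
\label{sec:trap}

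Trapping is described most simply in a second basis. For $r=0,\dots,j$ we define
\be
\label{lambda}
|\lambda_r\rangle=G^{-1}|2r-j\rangle_x,\qquad l_r=\langle\lambda_r|\psi_C\rangle,\qquad
c_r=\frac{1}{2^{j}}\sqrt{\binom{2r}{r}\binom{2j-2r}{j-r}} .
\ee
The phases are chosen so that $|2r-j\rangle_x$ has a positive overlap with the standard vector $|m=0\rangle$. We further put $Q=(1-\sigma)/(1+\sigma)$. In Appendix~\ref{app:trap} we derive, for all $x\in\mathbb{Z}$,
\be
\label{trap}
p_\infty(2x)=\sum_{r=0}^jc_r^2\,\Big|\sum_{s=0}^jc_s\,l_s\,b_{r-s}(x)\Big|^2 .
\ee
Here $b_0(x)=\delta_{x,0}$ and $b_{-n}(x)=b_n(-x)$. For $n\ge1$ we have $b_n(x)=0$ if $x<0$, $b_n(0)=Q^n$, and
\be
\label{bn}
b_n(x)=Q^{n+x}\sum_{q=1}^n\binom nq\binom{x-1}{q-1}(1-Q^{-2})^q,\qquad x\ge1 .
\ee
The last sum is a Meixner polynomial of degree $n-1$ in $x$, up to normalization. The total trapped probability is
\be
\label{Delta}
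\Delta=\sum_xp_\infty(2x)=\sum_{r,s=0}^jc_rc_s\,Q^{|r-s|}\,\overline{l_r}\,l_s ,
\ee
and it vanishes only if all $l_s$ do.

As an example, for $j=2$ and $x\ge1$ Eq.~(\ref{trap}) reads
$$
p_\infty(2x)=\frac{3\sigma^2}{2\rho^4}\,Q^{2x}\left(|l_0|^2+\Big|l_1+\frac{\sqrt6}{\rho^2}\,(2-\rho^2-2\sigma x)\,l_0\Big|^2\right),
$$
which agrees with \cite{bsj} after relabelling the basis vectors and changing the sign of one of them.

Let us identify the states that escape. The operator $F=e^{i\pi(j-J_x)}$ acts as $F|m\rangle=|-m\rangle$, and the vectors $|2r-j\rangle_x$ span its eigenspace with eigenvalue $+1$. All $l_r$ vanish precisely when $F|\phi\rangle=-|\phi\rangle$, that is,
\be
\label{escape}
\Delta=0\quad\Longleftrightarrow\quad a_{-m}=-a_m\ \ \text{for all } m .
\ee
These states form a subspace of dimension $j$.

We can now prove property (iv). Since $F$ anticommutes with $J_y$, it exchanges $|\psi_n^+\rangle$ and $|\psi_n^-\rangle$ up to phases, and it has zero trace on their span. It also commutes with $\Pi$, whose eigenvectors in this span are $G|\chi_n^\pm\rangle$ and have distinct eigenvalues. These two vectors are therefore eigenvectors of $F$ with opposite eigenvalues. The $j$ pairs supply $j$ orthogonal states satisfying (\ref{escape}), as claimed.

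Equation (\ref{Delta}) also shows how much probability can be trapped. The ratio
$$
\frac{c_{r+1}^2}{c_r^2}=\frac{(2r+1)(j-r)}{(r+1)(2j-2r-1)}
$$
is at most one for $r+1\le j-r$. Together with $c_r=c_{j-r}$ this gives $c_r\le c_0$. The norm of the matrix $Q^{|r-s|}$ is bounded by its row sums, which are at most $(1+Q)/(1-Q)=1/\sigma$. Using $|\lambda_0\rangle$ for the lower bound we obtain
\be
\label{maxDelta}
\frac{1}{4^{j}}\binom{2j}{j}\le\max_{\psi_C}\Delta\le\frac{1}{\sigma\,4^{j}}\binom{2j}{j}.
\ee
For a fixed coin parameter the optimal trapping thus decreases as $j^{-1/2}$.

\subsection{Tails of the trapped part}

Consider a state with $\Delta>0$, and define
$$
n_+=j-\min\{s:\,l_s\ne0\},\qquad n_-=\max\{s:\,l_s\neq0\}.
$$
For $x\ge1$ only the terms with $r>s$ contribute to (\ref{trap}). If $n_+=0$ there are none, and the positive half-line carries no trapped probability. Otherwise the highest power of $x$ comes from the single term $r=j$, $s=j-n_+$. By (\ref{bn}) the leading coefficient of $Q^{-x}b_n(x)$ is $(Q-Q^{-1})^n/(n-1)!$, where $Q^{-1}-Q=4\sigma/\rho^2$. On the negative half-line the same role is played by the term $r=0$, $s=n_-$.

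For $n_\pm\ge1$ and $x\geq1$ we conclude that $p_\infty(\pm2x)$ equals $Q^{2x}$ times a polynomial of degree exactly $2n_\pm-2$. Its leading term gives
\be
\label{tail}
p_\infty(\pm2x)\sim\frac{c_0^2\,c_{s_\pm}^2|l_{s_\pm}|^2}{[(n_\pm-1)!]^2}
\Big(\frac{4\sigma}{\rho^2}\Big)^{2n_\pm}x^{2n_\pm-2}\,Q^{2x},\qquad x\to\infty,
\ee
with $s_+=j-n_+$ and $s_-=n_-$. The exponential rate is the same for all $j$, while the power grows up to $2j-2$.

The two tails are not independent. A maximum is never smaller than a minimum, so
\be
\label{tradeoff}
n_++n_-\ge j .
\ee
Conversely, every pair $0\le n_\pm\le j$ obeying (\ref{tradeoff}) is realized by a state whose non-zero $l_s$ are those with $s\in\{j-n_+,\,n_-\}$.

This has two consequences. First, up to a factor and the addition of an escaping state, $|\lambda_0\rangle$ is the only state trapped solely at $x\ge0$, and $|\lambda_j\rangle$ is the only one trapped solely at $x\le0$. Both are spin coherent states, and both have $\Delta=c_0^2$ for every $\rho$. Second, the absence of polynomial corrections on both sides requires $n_\pm\le1$, and hence $j\le2$. The purely exponential five-state profile found in \cite{bsj} has no analogue in higher dimensions.

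\subsection{Patterns of peaks}

We label the ballistic peaks by $m\ne0$ and the trapping peak by $m=0$. Equations (\ref{edge}) and (\ref{escape}) show that the sets of peaks which occur for integer $j$ are exactly
\begin{itemize}
\item all subsets of $\{-j,\dots,j\}$ that contain $0$;
\item all non-empty subsets that do not contain $0$ and are symmetric under $m\to-m$.
\end{itemize}
Indeed, a set of the first kind is obtained by taking $a_m\ne0$ exactly on that set, since $a_0\neq0$ violates (\ref{escape}). Without trapping the amplitudes are antisymmetric, which allows precisely the sets of the second kind.

There are thus $4^j+2^j-1$ patterns. In every odd dimension the only state with a single peak is $|\xi_0\rangle$, up to a phase.

\section{Models of large dimension}
\label{sec:large}

We now let $j$, integer or not, grow together with $t$. Rates of convergence for a fixed walk are studied in \cite{hinrichs}. Limit laws with a growing number of coins were obtained for special initial states of the related many-coin walk in \cite{segawa}. Here we need an estimate that is uniform in the dimension and in the state.

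Let $|\boldsymbol\Omega\rangle$ be the spin coherent state along the unit vector $\boldsymbol\Omega$ \cite{arecchi}. The Husimi distribution of $|\phi\rangle$ is the probability measure
$$
\frac{2j+1}{4\pi}\,|\langle\boldsymbol\Omega|\phi\rangle|^2\,d\boldsymbol\Omega
$$
on the sphere. Draw $\boldsymbol\Omega$ from it, draw $k$ independently and uniformly, and set
$$
Z=\rho\cos\theta(k)\;\mathbf n(k)\cdot\boldsymbol\Omega .
$$
In Appendix~\ref{app:large} we prove that for all $j$, all $t\ge1$, all initial coin states and all real $\zeta$
\be
\label{uniform}
\Big|\sum_xp(x,t)\,e^{i\zeta x/(2jt)}-\mathbb{E}\,e^{i\zeta Z}\Big|\le\frac{|\zeta|+\zeta^2}{\sigma t}+\frac{2|\zeta|}{\sqrt j}.
\ee

Suppose that the Husimi distributions of a sequence of states converge weakly as $j\to\infty$. By (\ref{uniform}) and L\'evy's continuity theorem, $x/(2jt)$ converges in distribution to $Z$, with $\boldsymbol\Omega$ drawn from the limiting measure. This holds however $j$ and $t$ tend to infinity. The axis $\mathbf n(k)$ sweeps out the $yz$ plane. The limit therefore has an atom at zero only if the limiting measure has an atom at $\boldsymbol\Omega=(\pm1,0,0)$.

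Let us apply this to the states used in \cite{sato},
$$
|\psi_C\rangle=\frac{1+i}{2}|j\rangle+\frac{1-i}{2}|-j\rangle .
$$
Their Husimi distributions concentrate with equal weights at the two poles, since the interference term has total variation at most $(2j+1)4^{-j}$. The rotation $G$ moves the poles to $\pm(\sigma,0,\rho)$. Hence $Z=\pm u^2$ with equally likely signs, where $u=\rho\cos\theta(k)$ has the density $\mu(u)$ by (\ref{jac}). The limit of $x/(2jt)$ has the density
\be
\label{cat}
\frac{\sigma}{2\pi(1-|z|)\sqrt{|z|\,(\rho^2-|z|)}},\qquad 0<|z|<\rho^2 .
\ee
It was suggested in \cite{sato} that the rescaled distribution for these states develops into a point mass at the origin, and that this could lead to a diffusive regime. Equation (\ref{cat}) shows that the central structure is only an integrable $|z|^{-1/2}$ singularity. The displacement remains of order $jt$ whenever both $j$ and $t$ are large.

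\section{Conclusions}
\label{sec:concl}

We have determined the long-time behaviour of Wigner walks started from the origin in every dimension. In the peak basis (\ref{xi}) the weights take the closed form (\ref{weight}). The basis conjectured in \cite{bsj} differs from it by a constant unitary matrix and has the properties (i)--(iv) for all $j$. Each ballistic peak is switched on by one amplitude, which also fixes its height at large finite times.

For integer $j$ the trapping probability is given by (\ref{trap}), and its tails are classified by (\ref{tail}) and (\ref{tradeoff}). For large coins the bound (\ref{uniform}) reduces the walk to an average over a classical spin. Table~\ref{tab} lists the distinguished initial states.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
Spin & Initial state & Properties\\ \hline
half-integer & $|\xi_m\rangle$ & single peak, moving with velocity $2m\rho$\\ \hline
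any & $a_m=0$, $m\neq0$ & no peak with velocity $2m\rho$\\ \hline
integer & $|\xi_0\rangle$ & single peak, at the origin\\ \hline
integer & $a_{-m}=-a_m$ for all $m$ & no trapping\\ \hline
integer & $|\lambda_0\rangle$ or $|\lambda_j\rangle$ & trapping only for $x\ge0$, or only for $x\le0$\\ \hline
integer & $|\lambda_s\rangle$, $0<s<j$ & tail powers $2(j-s-1)$ on the right, $2(s-1)$ on the left\\ \hline
integer & $G^{-1}|0\rangle_x$ & all sub-walks with odd $j-m$ vanish\\ \hline
\end{tabular}
\caption{Distinguished initial coin states in arbitrary dimension.}
\label{tab}
\end{table}

The peak basis exists because all dispersive bands have their inflection points at the same momenta, where the eigenvectors are orthogonal. It would be interesting to know which other coins, on the line or on higher-dimensional lattices, share this feature.

\appendix

\section{Weight function}
\label{app:weight}

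By (\ref{angles}) and (\ref{deriv}), the map $k\mapsto\theta$ is a diffeomorphism of the circle. On each of the half-circles $0<\pm\theta<\pi$ the variable $u=\rho\cos\theta$ gives
\be
\label{jac}
\frac{|dk|}{2\pi}=\frac{\sigma\,|d\theta|}{2\pi(1-\rho^2\cos^2\theta)}=\frac12\,\mu(u)\,|du| .
\ee
The identity $e^{-i\pi J_x}|m\rangle=e^{-i\pi j}|-m\rangle$ implies $|A_{-m}(\theta+\pi)|=|A_m(\theta)|$. The band $-m$ at $\theta+\pi$ has the same velocity $2m\rho\cos\theta$ as the band $m$ at $\theta$. The two bands therefore contribute equally to $\nu$. Adding both half-circles, their joint contribution is
$$
\mu(u)\big(|A_m(\theta)|^2+|A_m(-\theta)|^2\big)\,du,\qquad v=2mu .
$$
Comparison with (\ref{nu}) gives the first line of (\ref{weight}). This expression is an even trigonometric polynomial of degree at most $2j$, and hence a polynomial of degree at most $2j$ in $\cos\theta$.

Next, $J_x=e^{i\pi J_z/2}J_ye^{-i\pi J_z/2}$ gives
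$$
A_m(\theta)=\sum_n i^{m-n}d_{mn}(\theta)\,a_n .
$$
Let $E$ and $O$ be the parts of this sum with even and odd $m-n$. Since $d_{mn}(-\theta)=(-1)^{m-n}d_{mn}(\theta)$, we have $A_m(\pm\theta)=E\pm O$. The identity $|E+O|^2+|E-O|^2=2|E|^2+2|O|^2$ yields the second line of (\ref{weight}).

\section{Profile of the peaks}
\label{app:airy}

We use van der Corput's lemma in the following form (\cite{stein}, Chapter VIII, Section 1.2). Let $f$ be real and smooth on $[a,b]$, and let $g$ be smooth. If $|f''|\ge\Lambda$, then
\be
\label{vdc}
\Big|\int_a^be^{if}g\,d\kappa\Big|\le C\Lambda^{-1/2}\Big(|g(b)|+\int_a^b|g'|\,d\kappa\Big)
\ee
with an absolute constant $C$. If instead $f'$ is monotone and $|f'|\ge\Lambda$, the bound holds with $\Lambda^{-1}$ in place of $\Lambda^{-1/2}$. All other constants in this Appendix depend only on $j$ and $\rho$.

Since $W(k+\pi)=(-1)^{2j}W(k)$, for $x\equiv2jt\pmod 2$ we have
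$$
p(x,t)=\Big\|\frac1\pi\int_0^\pi e^{ikx}W(k)^t|\phi\rangle\,dk\Big\|^2 .
$$
Put $k=\pi/2+\kappa$. Then $\omega=\pi/2+\eta(\kappa)$, where
$$
\eta=\arcsin(\rho\sin\kappa)=\rho\kappa-\frac{\rho\sigma^2}{6}\kappa^3+O(\kappa^5),\qquad
\eta''=-\frac{\rho\sigma^2\sin\kappa}{(1-\rho^2\sin^2\kappa)^{3/2}} .
$$
In particular, $|\eta''|\ge c|\kappa|$ for $|\kappa|\le\pi/2$ with some $c>0$. By (\ref{diag}), up to a constant phase the band $n$ contributes the vector
$$
I_n=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{if_n}g_n\,d\kappa,\qquad
f_n=\kappa x-2nt\,\eta(\kappa),\qquad g_n=A_n(\theta)\,e^{i\theta J_x}|n\rangle .
$$
At $\kappa=0$ we have $\theta=0$, so $g_n(0)=a_n|n\rangle$.

\emph{Bands $n\ne m$.} In the window we have $|f_n'(0)|=|x-2n\rho t|\ge3\rho t/2$. Hence $|f_n'|\ge\rho t$ on a fixed neighbourhood of $\kappa=0$, and $f_n'$ is monotone on each side of zero. This neighbourhood contributes $O(1/t)$. For $n=0$ the derivative is constant, and the same bound applies to the whole interval. For $n\neq0$, $|f_n''|$ is at least of order $t$ outside the neighbourhood. Thus $I_n=O(t^{-1/2})$.

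\emph{Band $m$.} Write $g_m=a_m|m\rangle+\tilde g$, where $\tilde g$ is smooth and $\tilde g(0)=0$. By (\ref{vdc}), the contribution of $\tilde g$ from $\delta\le|\kappa|\le2\delta$ is $O((t\delta)^{-1/2}\delta)$. The sum over dyadic values of $\delta$ is $O(t^{-1/2})$.

It remains to evaluate $\int e^{if_m}d\kappa$. With $y=x-2m\rho t$ we write
$$
f_m=f+\varepsilon,\qquad f=\kappa y+\tfrac13L^3\kappa^3,\qquad \varepsilon=O(t\kappa^5),\qquad \varepsilon'=O(t\kappa^4).
$$
Both $|f_m''|$ and $|f''|$ are at least of order $t|\kappa|$. The region $|\kappa|\ge t^{-1/5}$ therefore contributes $O(t^{-2/5})$ to the integral of $e^{if_m}$. The same is true for the integral of $e^{if}$ over the real line.

In the remaining region we apply (\ref{vdc}) to $e^{if}(e^{i\varepsilon}-1)$ on dyadic intervals. Each of them gives $O((t\delta)^{-1/2}\,t\delta^5)$, and the sum over $\delta\le t^{-1/5}$ is $O(t^{-2/5})$. Since $\int_{\mathbb R}e^{if}d\kappa=2\pi\Ai(y/L)/|L|$, we arrive at
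$$
I_m=\frac{2a_m}{|L|}\,\Ai(y/L)\,|m\rangle+O\big(|a_m|t^{-2/5}+t^{-1/2}\big).
$$

Adding the other bands and taking the squared norm gives (\ref{airy}), because $\Ai$ is bounded and $|L|$ is of order $t^{1/3}$. The admissible values of $y/L$ have spacing $2/|L|\to0$, which gives (\ref{height}).

\section{Trapping probability}
\label{app:trap}

Fix $x$. The function $\omega(k)$ is strictly monotone on $(0,\pi)$ and on $(-\pi,0)$. Taking $\omega$ as the integration variable, the Riemann--Lebesgue lemma shows that the bands $m\ne0$ do not contribute as $t\to\infty$. Hence $p_\infty(2x)=\|\Phi(2x)\|^2$, where
\be
\label{Phi}
\Phi(2x)=\int_0^{2\pi}\frac{dk}{2\pi}\,e^{2ikx}A_0(\theta)\,e^{i\theta J_x}|m=0\rangle .
\ee

The diagonal element $d_{00}$ is the Legendre polynomial $P_j(\cos\theta)$. Its classical Fourier expansion reads
$$
\langle m=0|e^{i\theta J_x}|m=0\rangle=P_j(\cos\theta)=\sum_{r=0}^jc_r^2\,e^{i(2r-j)\theta}.
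$$
With our choice of phases this means $|m=0\rangle=\sum_rc_r|2r-j\rangle_x$. Therefore
\be
\label{A0}
A_0(\theta)=\sum_{s=0}^jc_s\,l_s\,e^{-i(2s-j)\theta},
\ee
and the component of (\ref{Phi}) along $|2r-j\rangle_x$ is
$$
c_r\sum_sc_s\,l_s\,b_{r-s}(x),\qquad b_n(x)=\int_0^{2\pi}\frac{dk}{2\pi}\,e^{2ikx}e^{2in\theta(k)} .
$$
This proves (\ref{trap}) once the integrals $b_n$ are known.

Let $w=e^{-2ik}$. From (\ref{angles}) we find
$$
e^{2i\theta}=\frac{\sin k+i\sigma\cos k}{\sin k-i\sigma\cos k}=\frac{Q-w}{1-Qw}\equiv B(w).
$$
Thus $b_n(x)$ is the coefficient of $w^x$ in the Laurent series of $B(w)^n$ on the unit circle. The relation $1/B(w)=B(1/w)$ gives $b_{-n}(x)=b_n(-x)$. The function $B$ is analytic in the unit disk and $B(0)=Q$. For $n\geq1$ this gives $b_n(x)=0$ for $x<0$ and $b_n(0)=Q^n$. Finally,
$$
B(w)^n=\Big(Q+\frac{(Q^2-1)w}{1-Qw}\Big)^n=\sum_{q=0}^n\binom nq Q^{n-q}(Q^2-1)^q\frac{w^q}{(1-Qw)^q}.
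$$
For $q,x\ge1$ the coefficient of $w^x$ in $w^q(1-Qw)^{-q}$ is $\binom{x-1}{q-1}Q^{x-q}$, which proves (\ref{bn}).

By Parseval's identity, $\sum_xp_\infty(2x)=\int|A_0|^2dk/2\pi$. This is the weight $\Delta$ of the flat band in (\ref{nu}). Inserting (\ref{A0}) and using $b_n(0)=Q^{|n|}$ gives (\ref{Delta}). The integral vanishes only if $A_0$ is identically zero, that is, only if all $l_s=0$.

\section{Uniform estimate}
\label{app:large}

In the Fourier picture the position operator is $X=i\partial_k$, and the initial state is the constant function $|\phi\rangle$. Differentiating the $t$-th power of (\ref{diag}) we obtain
$$
W^{-t}XW^t=X+2jt\,Y+K_t,
$$
where
$$
Y=\frac{\rho\cos\theta}{j}\,\mathbf n\cdot\mathbf J,\qquad K_t=\theta'\,\big(J_x-W^{-t}J_xW^t\big).
$$
By (\ref{deriv}) we have $|\theta'|\le1/\sigma$, so $\|K_t\|\le2j/\sigma$. The $\theta$-derivative of $\mathbf n\cos\theta$ is a unit vector, so $\|\partial_kY\|\le1/\sigma$. For $0\le\tau\le1$ the function $e^{i\tau\zeta Y}|\phi\rangle$ is smooth and periodic in $k$, and it follows that
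$$
\big\|Xe^{i\tau\zeta Y}|\phi\rangle\big\|\le|\zeta|/\sigma .
$$

Put $Y_t=W^{-t}XW^t/(2jt)$. Duhamel's formula
$$
\big(e^{i\zeta Y_t}-e^{i\zeta Y}\big)|\phi\rangle=i\zeta\int_0^1e^{i(1-\tau)\zeta Y_t}\,\frac{X+K_t}{2jt}\,e^{i\tau\zeta Y}|\phi\rangle\,d\tau
$$
bounds the norm of the left-hand side by $|\zeta|(|\zeta|+2j)/(2j\sigma t)$. Taking the scalar product with the initial state and using $2j\ge1$, we get
\be
\label{step1}
\Big|\sum_xp(x,t)\,e^{i\zeta x/(2jt)}-\int_0^{2\pi}\frac{dk}{2\pi}\sum_m|A_m(\theta)|^2\,e^{i\zeta\rho\cos\theta\,m/j}\Big|\le\frac{|\zeta|+\zeta^2}{\sigma t}.
\ee
At fixed $j$ this is the weak limit theorem used in Section~\ref{sec:model}.

It remains to replace $m/j$ by $\mathbf n\cdot\boldsymbol\Omega$. Fix $k$, take $\mathbf n$ as the polar axis, and put $y=(1+\mathbf n\cdot\boldsymbol\Omega)/2$. Integrating the Husimi distribution over the azimuth removes the interference between different eigenvectors of $\mathbf n\cdot\mathbf J$. The variable $y$ then has the density
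$$
\sum_m|A_m(\theta)|^2\,(2j+1)\binom{2j}{j+m}y^{j+m}(1-y)^{j-m},\qquad 0\le y\le1 .
$$
This is a mixture of beta distributions. In its $m$-th component, $\mathbf n\cdot\boldsymbol\Omega$ has mean $m/(j+1)$ and variance at most $1/(2j+3)$. Within this component
$$
\mathbb{E}\,\Big|\mathbf n\cdot\boldsymbol\Omega-\frac mj\Big|\le\frac1{\sqrt{2j+3}}+\frac1{j+1}\le\frac{2}{\sqrt j}.
$$
The replacement therefore changes the integral in (\ref{step1}) by at most $2|\zeta|/\sqrt j$, which proves (\ref{uniform}).

\end{document}
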